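\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheoremstyle{maintheorem}{}{}{\itshape}{}{\bfseries}{}{.5em}{#1 \thmnote{#3}.}
\theoremstyle{maintheorem}
\newtheorem*{mainthm}{Theorem}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\SOut}{\operatorname{SOut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}

\title[Outer actions on small RAAGs: a short proof]{A short proof of Kielak's theorem on outer actions of $\Out(F_n)$ on small right-angled Artin groups}
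\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kielak determined which right-angled Artin groups with fewer than $\frac12\binom n2$ generators admit a non-trivial outer action of $\SOut(F_n)$, for $n\geqslant 6$. We give a short proof of his theorem, which works for fewer than $\binom{n-1}2-2$ generators. The proof includes the case of free groups. It rests on an elementary argument showing that Nielsen automorphisms are unipotent in all complex representations of small dimension.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns homomorphisms $\SOut(F_n)\to\Out(A_\Gamma)$. Here $\SOut(F_n)$ consists of the outer automorphisms of the free group $F_n$ which have determinant $1$ on homology, and $A_\Gamma$ is the right-angled Artin group (RAAG) of a finite simplicial graph $\Gamma$: it is generated by the vertices, subject to adjacent vertices commuting. For free $A_\Gamma$ the subject goes back to Khramtsov~\cite{Khr90}, Bogopolski--Puga~\cite{BP}, Bridson--Vogtmann~\cite{BV03,BV12} and Kielak~\cite{Kie13}. Outer actions of higher-rank lattices on general RAAGs were studied by Wade~\cite{Wade}.

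Two features of $\Gamma$ produce non-trivial homomorphisms. If $n$ vertices have the same star, then $\Out(A_\Gamma)$ contains $\GL_n(\Z)$. If $\Gamma$ is a join of the discrete graph $D_n$ on $n$ vertices with another graph, then $F_n$ is a direct factor of $A_\Gamma$. Kielak~\cite{Kie18} proved that one of these features is necessary when $n\geqslant6$ and $\Gamma$ has fewer than $\frac12\binom n2$ vertices. We give a short proof of this, in the following stronger form.

\begin{mainthm}[\ref{main}]
Let $n\geqslant6$, and let $\Gamma$ be a simplicial graph with fewer than $\binom{n-1}2-2$ vertices. If there is a non-trivial homomorphism $\SOut(F_n)\to\Out(A_\Gamma)$, then $\Gamma$ has $n$ distinct vertices with equal stars, or $\Gamma$ is the join of $D_n$ and a possibly empty graph.
\end{mainthm}

This contains Kielak's theorem, since $\frac12\binom n2\leqslant\binom{n-1}2-2$ is equivalent to $(n-1)(n-4)\geqslant8$. Asymptotically the range is doubled.

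The proof in~\cite{Kie18} has three parts. Symmetries of $\Gamma$ are controlled using the representation theory of~\cite{Kie13}, the Congruence Subgroup Property, and an extension of the Landazuri--Seitz bounds to $\SL_n(\Z/q\Z)$. Free groups are treated by adapting the analysis of representations and of group actions on graphs in~\cite{Kie13}. General RAAGs are then reached by two inductions over invariant subgraphs, the second with many cases. We use none of these results, and no induction. Our starting point is

\begin{mainthm}[\ref{unipotent}]
Let $n\geqslant 6$. Nielsen automorphisms act unipotently in every complex representation of $\SOut(F_n)$ of dimension less than $\binom{n-1}2$.
\end{mainthm}

A unipotent permutation matrix is the identity, so this disposes of the symmetries of $\Gamma$. It also gives an equality of two traces, which determines every small representation on the symmetry groups of the rose and of the cage. With this information, the homology sequence of a pair of graphs yields

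\begin{mainthm}[\ref{free}]
Let $n\geqslant6$ and $k<\binom{n-1}2-2$. If there is a non-trivial homomorphism $\SOut(F_n)\to\Out(F_k)$, then $k=n$.
\end{mainthm}

For a general RAAG, the action on homology points to a single free quotient to which Theorem~\ref{free} can be applied.

\smallskip
Several ideas are taken from earlier work. The plan of first studying representations of the rose and cage groups and then realising a finite group on a graph is that of Bridson--Vogtmann~\cite{BV12} and Kielak~\cite{Kie13}; the latter paper also contains the eigenspace decomposition with which Proposition~\ref{rose} begins. From~\cite{Kie18} we take the involution $\xi$, the use of the Torelli group in Lemma~\ref{detect}, and the idea of passing to a free group with one more generator when the graph is disconnected. The block triangular form of the action on homology, and the quotient actions in Section~\ref{sec main}, are standard; see~\cite{CV,Wade}. Beginning with unipotence parallels the treatment of Dehn twists in small representations of mapping class groups~\cite{Kor,KSZZ}, and other restrictions on linear images of Nielsen automorphisms were found by Bridson~\cite{Bri}. For large $n$, Baumeister--Kielak--Pierro~\cite{BKP} have a much stronger bound on actions on finite sets than our Corollary~\ref{sets}.

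Apart from textbook material, we quote the standard generators of $\SOut(F_n)$ and of $\Aut(A_\Gamma)$, the basic properties of the usual preorder on the vertices of $\Gamma$, torsion-freeness of the Torelli group, and Nielsen realisation for free groups. Each is stated where it is needed.

\section{The tools}

Throughout, $n\geqslant6$ and $G=\SOut(F_n)$. Modules are finite-dimensional over $\C$, and homology has complex coefficients. We write $\C$ for the trivial module and $U$ for the module $H_1(F_n)$.

\subsection{Automorphisms of free groups}

Fix a basis $a_1,\dots,a_n$ of $F_n$. For $i\neq j$ define automorphisms
\[
\rho_{ij}\colon a_i\mapsto a_ia_j,\qquad
\lambda_{ij}\colon a_i\mapsto a_ja_i,\qquad
\epsilon_i\colon a_i\mapsto a_i^{-1},\qquad
\sigma_{ij}\colon a_i\leftrightarrow a_j,
\]
each fixing the remaining basis elements. We compose automorphisms as functions, and use the same symbols for their outer classes. The \emph{Nielsen automorphisms} $\rho_{ij}$ and $\lambda_{ij}$ generate $G$ (see~\cite{Ger}). They are all conjugate in $G$: the group $\Alt_n<G$ of even permutations of the basis permutes the $\rho_{ij}$ transitively, and $\epsilon_i\epsilon_j$ conjugates $\rho_{ij}$ to $\lambda_{ij}$. The next observation is from~\cite{BV03}.

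\begin{lem}\label{normal}
A homomorphism with domain $G$ which kills $\Alt_n$ is trivial.
\end{lem}
\begin{proof}
All the $\rho_{ij}$ have the same image $x$. The relation $\rho_{23}\rho_{12}\rho_{23}^{-1}=\rho_{12}\rho_{13}$ gives $x=x^2$, so every Nielsen automorphism is killed.
\end{proof}

The \emph{cage} is the graph with two vertices and $n+1$ edges $x_0,\dots,x_n$ running from the first vertex to the second. Identify its fundamental group with $F_n$ by $a_i=x_ix_0^{-1}$. Its symmetry group $\Sym_{n+1}\times\Z/2\Z$ acts faithfully on homology, and so embeds in $\Out(F_n)$. The second factor reverses all the edges, and is generated by $\delta=\epsilon_1\cdots\epsilon_n$. We obtain a subgroup $\Alt_{n+1}<G$ which permutes
\[
N=\{0,1,\dots,n\},
\]
and in which $\Alt_n$ is the stabiliser of $0$. As an $\Alt_{n+1}$-module, $U$ is the standard irreducible module of dimension $n$.

\begin{dfn}[The rose and cage groups]
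Let $W<G$ be the group of signed permutations of the basis with determinant $1$. Let $\xi\in W$ be the involution $\delta$ if $n$ is even, and $\delta\sigma_{12}$ if $n$ is odd. Put
\[
B=\Alt_{n+1}\rtimes\langle\xi\rangle<G,
\]
and let $\chi$ be the one-dimensional $B$-module on which $\Alt_{n+1}$ acts trivially and $\xi$ acts as $-1$.
\end{dfn}

Note that $\xi$ acts on $\Alt_{n+1}$ as conjugation by a permutation of $N$ which fixes $0$.

\subsection{Unipotence and actions on finite sets}

\begin{thm}\label{unipotent}
Nielsen automorphisms act unipotently on every $G$-module $V$ with $\dim V<\binom{n-1}2$.
\end{thm}
\begin{proof}
The elements $r_i=\rho_{in}$, for $1\leqslant i\leqslant n-1$, commute. Call $\mu=(\mu_1,\dots,\mu_{n-1})$ a \emph{weight} if some non-zero $v\in V$ satisfies $r_iv=\mu_iv$ for all $i$. There are at most $\dim V$ weights, and $\Alt_{n-1}$ acts on them by permuting coordinates.

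All coordinates of a weight, with at most one exception, are equal. For otherwise some union of its level sets has cardinality $j$ with $2\leqslant j\leqslant n-3$, and its orbit has at least $\binom{n-1}j>\dim V$ elements. Call the repeated coordinate the \emph{main value} of the weight.

We claim that the main value is always $1$. The element $g=\rho_{21}^{-1}$ satisfies
\[
gr_1g^{-1}=r_1r_2,\qquad gr_ig^{-1}=r_i\quad(i\geqslant3).
\]
Suppose that a weight has main value $y\neq1$. After an even permutation it is $(y,\dots,y,x)$; let $v$ be a corresponding vector. Then $g^{-1}v$ is a common eigenvector of $r_1,r_3,\dots,r_{n-1}$, with eigenvalues $y^2,y,\dots,y,x$. The common eigenspace containing it is $r_2$-invariant, so for some $z$ there is a weight
\[
(y^2,z,y,\dots,y,x).
\]
Here $y$ is displayed $n-4\geqslant2$ times, so it is again the main value. As $y^2\neq y$, this forces $x=y$. Thus every weight with main value $y$ is constant, and yet we have just found one which is not. This proves the claim.

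Now triangularise the $r_i$ simultaneously. Each diagonal position gives a weight, so in each position at most one of $r_1,r_2$ has an entry other than $1$. If $r_1$, and hence $r_2$, has $m$ such entries, then $r_1r_2$ has $2m$. But $r_1r_2$ is conjugate to $r_1$, and so $m=0$.
\end{proof}

\begin{cor}\label{sets}
Every action of $G$ on a set with fewer than $\binom{n-1}2$ elements is trivial.
\end{cor}
\begin{proof}
On the permutation module the Nielsen automorphisms are unipotent and of finite order, hence trivial.
\end{proof}

\subsection{Representations of the rose and cage groups}

In this subsection $V$ is a $G$-module with $\dim V<\binom{n-1}2$.

\begin{prop}\label{rose}
There are integers $d,t\geqslant0$ such that $V\cong U^d\oplus\C^t$ as a $W$-module.
\end{prop}
\begin{proof}
Let $T\cong(\Z/2\Z)^{n-1}$ be the subgroup of $W$ generated by the elements $\epsilon_i\epsilon_j$, so that $W/T=\Sym_n$. Let $\theta_i$ be the character by which $T$ acts on $[a_i]\in U$. The characters of $T$ are the products $\prod_{i\in I}\theta_i$, where $I\subseteq\{1,\dots,n\}$ is determined up to complement. Suppose that $2\leqslant|I|\leqslant n-2$. The $\Alt_n$-orbit of the character has at least $\binom n2$ elements if $|I|\neq n/2$, and at least $\frac12\binom n3=\frac n6\binom{n-1}2$ elements if $|I|=n/2$. So the character does not occur in $V$, and
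\[
V=V_0\oplus V_1\oplus\dots\oplus V_n,
\]
where $T$ acts trivially on $V_0$ and by $\theta_i$ on $V_i$. The group $W$ preserves $V_0$ and permutes $V_1,\dots,V_n$ through $\Sym_n$. Put $t=\dim V_0$ and $d=\dim V_1$.

We compare the involutions $\epsilon=\epsilon_2\epsilon_3$ and $s=\sigma_{12}\epsilon_3$. Conjugation by $\epsilon$ inverts $\rho_{12}$, so $\epsilon$ preserves the subspaces $\ker(\rho_{12}-1)^j$. These exhaust $V$ by Theorem~\ref{unipotent}, and $\rho_{12}$ is trivial on their successive quotients. Hence $\epsilon$ and $\epsilon\rho_{12}$ have the same trace on $V$. Now $\epsilon\rho_{12}$ acts on the basis
\[
a_1,\ a_1a_2^{-1},\ a_3^{-1},\ a_4,\ \dots,\ a_n
\]
by swapping the first two elements and inverting the third, so it is conjugate to $s$ in $G$. Therefore the $(-1)$-eigenspace of $s$ has the same dimension as that of $\epsilon$, namely $2d$.

Let us compute this dimension again. Put $w_{ij}=\sigma_{ij}\epsilon_i\in W$. The element $w_{12}$ preserves each of $V_0,V_3,\dots,V_n$, and its square $\epsilon_1\epsilon_2$ acts trivially on them. Let $m_0,m_3,\dots,m_n$ be the dimensions of its $(-1)$-eigenspaces there. As $w_{12}$ commutes with the even permutations of $a_3,\dots,a_n$, we have $m_3=\dots=m_n$. The involution $s=w_{12}\epsilon_1\epsilon_3$ swaps $V_1$ and $V_2$, acts as $-w_{12}$ on $V_3$, and acts as $w_{12}$ on the other summands. So
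\[
2d=d+(d-m_3)+(n-3)m_3+m_0,
\]
which gives $m_0=m_3=0$. Conjugating by $\Alt_n$, we see that $w_{ij}$ is trivial on $V_l$ for every $l\in N\smallsetminus\{i,j\}$.

Since $T$ and the $w_{ij}$ generate $W$, the action of $W$ on $V_0$ is trivial. Similarly, $T$ and the $w_{ij}$ with $i,j<n$ generate the stabiliser $W'<W$ of the line $\C[a_n]\leqslant U$, and so the $W'$-module $V_n$ is a sum of $d$ copies of this line. Inducing from $W'$ to $W$ gives $V_1\oplus\dots\oplus V_n\cong U^d$.
\end{proof}

We need one standard fact about $\Alt_{n+1}$ (see~\cite[Lectures 4 and 5]{FH}). The irreducible constituents of its permutation module on ordered pairs of distinct points are $\C$, $U$, and two modules of dimensions $\binom n2-1$ and $\binom n2$. The last two correspond to the partitions $(n-1,2)$ and $(n-1,1,1)$.

\begin{cor}\label{cage}
With the same $d$ and $t$, we have $V\cong U^d\oplus\C^t$ as a $B$-module.
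\end{cor}
\begin{proof}
Let $B_0=\Alt_n\rtimes\langle\xi\rangle\leqslant B\cap W$. As a $B_0$-module $U=\chi\oplus S$, where $\chi$ is spanned by $\sum[a_i]$ and $S$ restricts to the standard irreducible $\Alt_n$-module. By Schur's lemma $S\not\cong S\otimes\chi$.

By Proposition~\ref{rose}, each irreducible $\Alt_n$-submodule of $V$ is trivial or standard, and so has a non-zero vector fixed by $\Alt_{n-1}$. By Frobenius reciprocity, each irreducible $\Alt_{n+1}$-submodule of $V$ then occurs in the permutation module on ordered pairs. As $\dim V<\binom n2-1$, it is $\C$ or $U$. Since $\Alt_{n+1}$ has index two in $B$, the $B$-module $V$ is a sum of copies of $\C$, $\chi$, $U$ and $U\otimes\chi$. These restrict to $B_0$ as
\[
\C,\qquad\chi,\qquad\chi\oplus S,\qquad\C\oplus(S\otimes\chi),
\]
whose characters are linearly independent. So the four multiplicities can be read off on $B_0$, where Proposition~\ref{rose} applies.
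\end{proof}

\subsection{Automorphisms of RAAGs}

We identify a set of vertices of $\Gamma$ with the subgraph it induces. The link $\lk(v)$ of a vertex is the set of its neighbours, and its star is $\st(v)=\lk(v)\cup\{v\}$.

Write $u\leqslant v$ if $\lk(u)\subseteq\st(v)$. This is a preorder. Each of its equivalence classes is either a clique whose vertices have equal stars, or a discrete graph whose vertices have equal links~\cite[Section 2]{CV}. We call $\Sigma\subseteq\Gamma$ \emph{upward closed} if $u\in\Sigma$ and $u\leqslant v$ imply $v\in\Sigma$.

\begin{thm}[Laurence~\cite{Lau}]\label{generators}
The group $\Aut(A_\Gamma)$ is generated by the symmetries of $\Gamma$ and the following automorphisms, each fixing the vertices not mentioned:
\begin{enumerate}
\item inversions $v\mapsto v^{-1}$;
\item conjugations by a vertex $v$ of one component of $\Gamma\smallsetminus\st(v)$;
\item transvections $u\mapsto uv$, where $u\leqslant v$ and $u\neq v$.
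\end{enumerate}
\end{thm}

\begin{lem}\label{invariant}
Suppose that $\Gamma$ has fewer than $\binom{n-1}2$ vertices, and that $\Sigma\subseteq\Gamma$ is upward closed. Then every outer action of $G$ on $A_\Gamma$ preserves the normal closure of $\Sigma$.
\end{lem}
\begin{proof}
For a vertex $v$, let $M_v$ be the normal closure of $\{u\mid v\leqslant u\}$. The generators (1)--(3) preserve each $M_v$, and symmetries of $\Gamma$ permute these subgroups. So $G$ acts on the set of the subgroups $M_v$, and it fixes each of them by Corollary~\ref{sets}. The normal closure of $\Sigma$ is generated by the $M_v$ with $v\in\Sigma$.
\end{proof}

\begin{thm}[Toinet~\cite{Toi}; Wade~\cite{Wade}]\label{torelli}
The Torelli group, that is the kernel of the action of $\Out(A_\Gamma)$ on $H_1(A_\Gamma)$, is torsion-free.
\end{thm}

\begin{lem}\label{detect}
If $\phi\colon G\to\Out(A_\Gamma)$ is non-trivial, then $\Alt_n$ acts non-trivially on $H_1(A_\Gamma)$.
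\end{lem}
\begin{proof}
The finite group $\phi(\Alt_n)$ is non-trivial by Lemma~\ref{normal}, and it acts faithfully on $H_1(A_\Gamma)$ by Theorem~\ref{torelli}.
\end{proof}

\subsection{Outer actions on free groups}

In this subsection graphs may have loops and multiple edges.

\begin{thm}[Nielsen realisation; Culler~\cite{Cul}, Khramtsov~\cite{Khr85}, Zimmermann~\cite{Zim}]\label{realisation}
For $k\geqslant2$, every homomorphism from a finite group to $\Out(F_k)$ is induced by an action on a finite connected graph with fundamental group $F_k$, all of whose vertices have valence at least $3$.
\end{thm}

\begin{lem}\label{stabilisers}
Let $\Alt_{n+1}$ act on a finite connected graph $X$ of rank $k<\binom{n-1}2-2$, all of whose vertices have valence at least $3$. Then the stabiliser of any point of $X$ either is transitive on $N$, or has exactly two orbits in $N$, of different sizes.
\end{lem}
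\begin{proof}
The conclusion passes from a subgroup to any larger one, so it suffices to consider the stabiliser $K$ of an oriented edge $e$. The graph has at most $2k-2$ vertices and $3k-3$ edges, and so
\begin{equation}\label{index}
[\Alt_{n+1}:K]\leqslant6k-6\leqslant3(n-1)(n-2)-24.\tag{$\ast$}
\end{equation}
If $K$ has exactly two orbits and they have equal size, then $n$ is odd and the index is at least $\binom{n+1}4=\frac{n(n+1)}{24}(n-1)(n-2)$. This contradicts \eqref{index}: the fraction exceeds $3$ when $n\geqslant9$, and when $n=7$ we have $70>66$.

Suppose that $K$ has at least three orbits, so that $N$ splits into three non-empty $K$-invariant sets. Unless two of them are singletons, the number of ordered partitions of $N$ with the same sizes is at least $3\binom{n+1}3$, which again contradicts \eqref{index}. So $K$ fixes two points, say $0$ and $1$. Their pointwise stabiliser is an alternating group of index $n(n+1)$. By \eqref{index} it contains $K$ with index at most two, and so it equals $K$.

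For distinct $i,j\in N$, let $e_{ij}$ be the image of $e$ under any element sending $(0,1)$ to $(i,j)$, and consider the $1$-chain $c_{ij}=e_{ij}-e_{ji}\neq0$. The stabiliser of $e_{ij}$ determines $\{i,j\}$, so the chains belonging to different unordered pairs involve different edges.

Let $u$ be an endpoint of $e$. There are fewer than $n(n+1)$ vertices, so $u$ is fixed by some $g\notin K$. Either $g$ swaps $0$ and $1$, or $K$ and $gKg^{-1}$ are the alternating groups on two different, overlapping, $(n-1)$-element sets. In the second case they generate the alternating group on the union, which contains the stabiliser of $0$ or that of $1$. Hence the corresponding endpoint of $e_{ij}$ depends only on $\{i,j\}$, or only on $i$, or only on $j$.

Applying this to both endpoints, we find $0$-chains $b_i$ with $\partial c_{ij}=b_i-b_j$. The chains $c_{0i}+c_{ij}+c_{j0}$ with $1\leqslant i<j\leqslant n$ are then linearly independent cycles. So $k\geqslant\binom n2$, a contradiction.
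\end{proof}

\begin{thm}\label{free}
Let $k<\binom{n-1}2-2$. If there is a non-trivial homomorphism $G\to\Out(F_k)$, then $k=n$.
\end{thm}
\begin{proof}
By Corollary~\ref{cage} we have $H_1(F_k)\cong U^d\oplus\C^t$ as a $B$-module, and $d\geqslant1$ by Lemma~\ref{detect}. We show that $d=1$ and $t=0$.

Realise the outer action of $B$ on a graph $X$ as in Theorem~\ref{realisation}. Lemma~\ref{stabilisers} applies to the stabiliser $K_x\leqslant\Alt_{n+1}$ of every point $x\in X$. Subdivide each edge once, so that no edge is inverted, and put
\[
Q=X/\Alt_{n+1},\qquad Y=X/\Alt_n.
\]
The involution $\xi$ acts on both of these connected graphs. The homology of a quotient by a finite group is the fixed subspace of the homology, so as $\langle\xi\rangle$-modules
\[
H_1(Q)\cong\C^t,\qquad H_1(Y)\cong\C^t\oplus\chi^d.
\]

We claim that $Y$ consists of two $\xi$-invariant copies of $Q$, glued along a subgraph. Let $X^+$ be the set of points $x$ for which $0$ lies in the largest orbit of $K_x$ in $N$, and define $X^-$ in the same way using the smallest orbit. By Lemma~\ref{stabilisers} these orbits are well defined, and $X=X^+\cup X^-$. Both sets are subgraphs, since on passing from an edge to an endpoint the orbits either stay the same or merge into one. Both are invariant under $\Alt_n$ and $\xi$. For $g\in\Alt_{n+1}$ we have $gx\in X^+$ exactly when $g^{-1}(0)$ lies in the largest orbit of $K_x$, and the elements with this property form one double coset $\Alt_n g K_x$. So $X^+/\Alt_n\to Q$ is a $\xi$-equivariant isomorphism, and the same holds for $X^-$. This proves the claim; the gluing is along the image $Z\subseteq Q$ of $X^+\cap X^-$.

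The graph $Y$ retracts equivariantly onto the first copy of $Q$, so by excision $H_1(Y)\cong H_1(Q)\oplus H_1(Q,Z)$. Therefore $H_1(Q,Z)\cong\chi^d$. Consider the exact sequence
\[
0\to H_1(Z)\to H_1(Q)\to H_1(Q,Z)\to H_0(Z)\to H_0(Q).
\]
As $\xi$ acts as $1$ on $H_1(Q)$ and as $-1$ on $H_1(Q,Z)$, the map between them is zero. Thus
\[
H_1(Z)\cong\C^t,\qquad\ker\big(H_0(Z)\to H_0(Q)\big)\cong\chi^d.
\]
The second isomorphism says that $Z$ has $d+1\geqslant2$ components, and that $\xi$ negates the difference of any two of them. So $\xi$ swaps any two components, which forces $d=1$. Finally, $\xi$ swaps the two components while fixing every class in $H_1(Z)$. Hence $H_1(Z)=0$, and $t=0$.
\end{proof}

\section{The main result}\label{sec main}

\begin{thm}\label{main}
Let $n\geqslant6$, and let $\Gamma$ be a simplicial graph with fewer than $\binom{n-1}2-2$ vertices. If there is a non-trivial homomorphism $\SOut(F_n)\to\Out(A_\Gamma)$, then $\Gamma$ has $n$ distinct vertices with equal stars, or $\Gamma$ is the join of $D_n$ and a possibly empty graph.
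\end{thm}
\begin{proof}
\textbf{Step 1:} we find a large equivalence class of vertices.

List the equivalence classes so that the union of each initial segment is upward closed. By Lemma~\ref{invariant}, in the basis given by the vertices, $G$ acts on $H_1(A_\Gamma)$ by block triangular matrices, with one diagonal block for each class. By Lemma~\ref{detect} the group $\Alt_n$ acts non-trivially. A unipotent matrix of finite order is trivial, so $\Alt_n$ acts non-trivially in the diagonal block of some class $\Delta$. Proposition~\ref{rose}, applied to this block, gives $|\Delta|\geqslant n$.

If $\Delta$ is a clique, then its vertices have equal stars and we are done. So assume that $\Delta$ is discrete, and let $L$ be the common link of its vertices.

\medskip\noindent
\textbf{Step 2:} we pass to a free quotient.

The set $L$ is upward closed. Indeed, if $u\in L$ and $u\leqslant v$, then $\Delta\subseteq\lk(u)\subseteq\st(v)$; since $|\Delta|\geqslant2$, the vertex $v$ has a neighbour in $\Delta$, and so $v\in L$. By Lemma~\ref{invariant} the outer action of $G$ descends to the quotient
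\[
A_{\Gamma\smallsetminus L}=A_\Theta\ast A_{\Gamma_1}\ast\dots\ast A_{\Gamma_r},
\]
where $\Theta\supseteq\Delta$ is the set of isolated vertices of $\Gamma\smallsetminus L$, and $\Gamma_1,\dots,\Gamma_r$ are the remaining components.

Each $\Gamma_i$ is connected and has an edge, so $A_{\Gamma_i}$ is freely indecomposable and not cyclic. By the Kurosh subgroup theorem $G$ permutes the conjugacy classes of the $A_{\Gamma_i}$, and by Corollary~\ref{sets} it fixes each of them. Killing these factors gives an outer action on the free group $A_\Theta$. Its matrices on homology are the $\Theta\times\Theta$ submatrices of those in Step 1. They contain the block of $\Delta$, so this action is non-trivial on homology. Theorem~\ref{free} gives $|\Theta|=n$, and hence $\Theta=\Delta\cong D_n$.

\medskip\noindent
\textbf{Step 3:} we show that $r=0$.

Suppose that $r\geqslant1$. Represent each element of $G$ by an automorphism of $A_{\Gamma\smallsetminus L}$ which preserves $A_{\Gamma_1}$. A non-trivial free factor is its own normaliser, so the representative is unique up to conjugation by an element of $A_{\Gamma_1}$. Such elements die in the quotient $A_\Theta$. The outer action on $A_\Theta\cong F_n$ therefore lifts to a homomorphism $G\to\Aut(F_n)$. Adjoining a fixed free generator gives
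\[
G\to\Aut(F_n)\to\Out(F_{n+1}),
\]
which is still non-trivial on homology. As $\Gamma$ has at least $n+1$ vertices, we have $n+1<\binom{n-1}2-2$, and this contradicts Theorem~\ref{free}.

Thus $\Gamma\smallsetminus L=\Delta$, and $\Gamma$ is the join of $\Delta\cong D_n$ and $L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKP} B.~Baumeister, D.~Kielak and E.~Pierro, \emph{On the smallest non-abelian quotient of $\Aut(F_n)$}, Proc. London Math. Soc. (3) \textbf{118} (2019), 1547--1591.

\bibitem{BP} O.~Bogopolski and D.~Puga, \emph{Embedding the outer automorphism group $\Out(F_n)$ of a free group of rank $n$ in the group $\Out(F_m)$ for $m>n$}, Algebra Logic \textbf{41} (2002), 69--73.

\bibitem{Bri} M.~R.~Bridson, \emph{The rhombic dodecahedron and semisimple actions of $\Aut(F_n)$ on CAT(0) spaces}, Fund. Math. \textbf{214} (2011), 13--25.

\bibitem{BV03} M.~R.~Bridson and K.~Vogtmann, \emph{Homomorphisms from automorphism groups of free groups}, Bull. London Math. Soc. \textbf{35} (2003), 785--792.

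\bibitem{BV12} M.~R.~Bridson and K.~Vogtmann, \emph{Abelian covers of graphs and maps between outer automorphism groups of free groups}, Math. Ann. \textbf{353} (2012), 1069--1102.

\bibitem{CV} R.~Charney and K.~Vogtmann, \emph{Finiteness properties of automorphism groups of right-angled Artin groups}, Bull. London Math. Soc. \textbf{41} (2009), 94--102.

\bibitem{Cul} M.~Culler, \emph{Finite groups of outer automorphisms of a free group}, Contributions to group theory, Contemp. Math. \textbf{33}, Amer. Math. Soc., 1984, 197--207.

\bibitem{FH} W.~Fulton and J.~Harris, \emph{Representation theory: a first course}, Graduate Texts in Mathematics \textbf{129}, Springer, 1991.

\bibitem{Ger} S.~M.~Gersten, \emph{A presentation for the special automorphism group of a free group}, J. Pure Appl. Algebra \textbf{33} (1984), 269--279.

\bibitem{KSZZ} J.~Kaufmann, N.~Salter, Z.~Zhang and X.~Zhong, \emph{Linear representations of the mapping class group of dimension at most $3g-3$}, arXiv:2507.11365.

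\bibitem{Khr85} D.~G.~Khramtsov, \emph{Finite groups of automorphisms of free groups}, Mat. Zametki \textbf{38} (1985), 386--392.

\bibitem{Khr90} D.~G.~Khramtsov, \emph{Outer automorphisms of free groups}, Group-theoretic investigations (Russian), Sverdlovsk, 1990, 95--127.

\bibitem{Kie13} D.~Kielak, \emph{Outer automorphism groups of free groups: linear and free representations}, J. London Math. Soc. (2) \textbf{87} (2013), 917--942.

\bibitem{Kie18} D.~Kielak, \emph{Outer actions of $\Out(F_n)$ on small right-angled Artin groups}, Algebr. Geom. Topol. \textbf{18} (2018), 1041--1065; arXiv:1607.07031.

\bibitem{Kor} M.~Korkmaz, \emph{The symplectic representation of the mapping class group is unique}, arXiv:1108.3241.

\bibitem{Lau} M.~R.~Laurence, \emph{A generating set for the automorphism group of a graph group}, J. London Math. Soc. (2) \textbf{52} (1995), 318--334.

\bibitem{Toi} E.~Toinet, \emph{Conjugacy $p$-separability of right-angled Artin groups and applications}, Groups Geom. Dyn. \textbf{7} (2013), 751--790.

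\bibitem{Wade} R.~D.~Wade, \emph{Johnson homomorphisms and actions of higher-rank lattices on right-angled Artin groups}, J. London Math. Soc. (2) \textbf{88} (2013), 860--882.

\bibitem{Zim} B.~Zimmermann, \emph{\"Uber Hom\"oomorphismen $n$-dimensionaler Henkelk\"orper und endliche Erweiterungen von Schottky-Gruppen}, Comment. Math. Helv. \textbf{56} (1981), 474--486.

\end{thebibliography}

\end{document}
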